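\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\tk}{\mathbf{k}}
\newcommand{\tF}{\mathbf{F}}
\newcommand{\Ql}{\bar{\mathbb{Q}}_l}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Lb}{\mathfrak{b}}
\newcommand{\Lt}{\mathfrak{t}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rc}{\mathrm{c}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title[The Springer correspondence in characteristic 2]{A short proof of the Springer correspondence for the dual of classical Lie algebras in characteristic 2}
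\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simply connected group of type $B$, $C$ or $D$ in characteristic 2, Xue showed that the Springer correspondence for the dual of the Lie algebra is bijective. We prove this without classifying the nilpotent orbits. A finite Fourier transform replaces quadratic forms by vectors, and the orbits of vectors are counted directly by pairs of partitions.
\end{abstract}
\maketitle

\section{Introduction}
Fix an algebraically closed field $\tk$ of characteristic 2 and a prime $l\neq2$. For a connected reductive group $G$ over $\tk$ with Lie algebra $\Lg$, let $\Ln'\subset\Lg^*$ be the annihilator of the Lie algebra of a Borel subgroup. The elements of the closed subset $\cN_G=G.\Ln'$ of $\Lg^*$ are called nilpotent (see \cite{KW}). Write $\fA_G$ for the set of isomorphism classes of pairs $(\rc,\cF)$ consisting of an orbit $\rc\subset\cN_G$ and an irreducible equivariant $\Ql$-local system $\cF$ on it. Write $\hat W$ for the set of irreducible representations of the Weyl group $W$, and $p_2(n)$ for the number of pairs of partitions of total size $n$.

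When $G$ is simply connected of type $B$, $C$ or $D$, Xue \cite{X2} defined a Springer map $\gamma:\hat W\to\fA_G$ and proved that it is a bijection. We give a new proof of this theorem (Theorem \ref{thm}). It also gives the number of nilpotent orbits over every finite field of characteristic 2 (Corollary \ref{cor}).

As in \cite{X2}, we show that $\gamma$ is injective and bound $|\fA_G|$ by counting orbits over $\tF_q$. In \cite{X2} the bound comes from normal forms for the orbits over $\tk$, an analysis of their splitting over $\tF_q$, and a combinatorial bijection. That argument builds on Hesselink's classification \cite{Hes} and, in type $D$, on \cite{X1}. The recent enumeration of adjoint orbits in \cite{FGS} also starts from a classification. We use no normal form for a quadratic form, and we do not reprove the normal forms or the component groups found in \cite{X2}.

In all three types an element of $\Lg^*$ is described by a quadratic form together with an alternating form. The quadratic forms with a given polarization afford the same permutation representation as the vectors of the underlying space (Lemma \ref{lem-fourier}). So we only have to count vectors in symplectic spaces with a nilpotent operator. This one count serves for all three types.

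Lemma \ref{lem-fourier} is known for a nondegenerate form \cite{GPS}; see also \cite{In}. The vectors that we count are the points of Kato's exotic nilpotent cone, which is related to the adjoint nilpotent cones in characteristic 2 in \cite{Ka,AHS}. Their reduction to pairs of partitions follows \cite{AH,Tr}. The description by forms and the splitting in Lemma \ref{lem-split} are those of \cite{X2}, where the splitting is adapted from \cite{LS}. For injectivity we use the method of Lusztig \cite{Lu} and Borho--MacPherson \cite{BM}. What is new is the use of Lemma \ref{lem-fourier} in place of the classification, with the reduction in Lemma \ref{lem-restrict} that makes it apply in type $B$. No result of \cite{Hes,X1,X2} is assumed.

\section{Forms and modules}
This section translates the problem into linear algebra over $\tF_q$, where $q$ is a power of 2, and carries out the count.

\subsection{}\label{ssec-pairs}
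The polarization of a quadratic form $\alpha$ is the alternating form $(v,w)\mapsto\alpha(v+w)+\alpha(v)+\alpha(w)$. Over a perfect field of characteristic 2, every alternating form is a polarization, and the quadratic forms with zero polarization are the squares of linear forms.

Let $V$ have basis $e_{\pm1},\dots,e_{\pm n}$, with one more vector $e_0$ in type $B$. In type $D$ we take $n\geq2$. Put
$$\alpha_0\Big(\sum x_ie_i\Big)=x_0^2+\sum_{i=1}^nx_ix_{-i},$$
omitting $x_0^2$ in types $C$ and $D$, and let $\beta_0$ be the polarization of $\alpha_0$. Let $H$ be the isometry group of $\beta_0$ in type $C$ and of $\alpha_0$ in types $B$ and $D$. Thus $H$ is $Sp(2n)$, $O(2n+1)$ or $O(2n)$, and only the last is disconnected. Let $H^0$ be its identity component and $\Lh$ its Lie algebra. We define $\fA_H$ using the action of $H$ on $\cN_{H^0}$. For any action of an algebraic group, the irreducible equivariant local systems on the orbit of a point $x$ correspond to the irreducible characters of the component group $A(x)$ of its stabilizer.

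In type $C$, the form $\beta_0$ identifies $\Lh$ with the symmetric tensors in $V\otimes V$. So $\Lh^*$ is the space of quadratic forms on $V$. In types $B$ and $D$, the map sending $v\wedge w$ to $\beta_0(v,-)w+\beta_0(w,-)v$ identifies $\wedge^2V$ with $\Lh$. So $\Lh^*$ is the space of alternating forms on $V$.

To $\xi\in\Lh^*$ we attach a pair $(\alpha,\omega)$ consisting of a quadratic form and an alternating form: it is $(\xi,\beta_0)$ in type $C$ and $(\alpha_0,\xi)$ in types $B$ and $D$. A pair is called \emph{nilpotent} if it is $GL(V)$-conjugate to the pair of a nilpotent $\xi$. The $GL(V)$-orbits of nilpotent pairs correspond bijectively to the $H$-orbits in $\cN_{H^0}$, and the stabilizers are the same.

Let $(\alpha,\omega)$ be a nilpotent pair and $\beta$ the polarization of $\alpha$. Put $(b,b')=(\omega,\beta)$ in type $C$ and $(b,b')=(\beta,\omega)$ in types $B$ and $D$. The cocharacter $\phi(s)e_i=s^ie_i$ of $H^0$ is regular. We use the Borel subgroup that it defines, so that $\Ln'$ is the sum of the positive weight spaces of $\phi$ in $\Lh^*$. Hence, after a change of basis over $\tk$, we have $b=\beta_0$, also $\alpha=\alpha_0$ in types $B$ and $D$, and
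\begin{equation}\label{eq-triang}
b'(e_i,e_j)=0\quad\text{whenever }i+j\geq0.
\end{equation}
The matrix of $b'+cb$ on the $e_i$, $i\ne0$, is then triangular with respect to the antidiagonal, and its antidiagonal entries equal $c$. Therefore
\begin{equation}\label{eq-rank}
b'+cb\text{ has rank }2n\text{ for every }c\in\tk^*.
\end{equation}

\subsection{}\label{ssec-lang}
We use the Lang--Steinberg theorem in the following form (see \cite[I.2]{SS}). Let a connected group act transitively on a variety, with everything defined over $\tF_q$. Then there is a rational point $x$. The number of rational orbits is the number of Frobenius-twisted conjugacy classes in $A(x)$, which is also the number of Frobenius-stable irreducible characters of $A(x)$.

\begin{lemma}\label{lem-lang}
Suppose that for every $q$ there are at most $p_2(n)$ isomorphism classes of nilpotent pairs over $\tF_q$. Then $|\fA_H|\leq p_2(n)$.
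\end{lemma}
\begin{proof}
First let $\tk=\bar\tF_2$. Take finitely many nilpotent pairs $x_i$ in distinct $GL(V)$-orbits. For a suitable $q$ they are all rational and Frobenius acts trivially on each $A(x_i)$. The Lang--Steinberg theorem for $GL(V)$ gives $\sum_i|\Irr A(x_i)|\leq p_2(n)$. So there are finitely many orbits and $|\fA_H|\leq p_2(n)$. A finite decomposition into orbits, and the component groups, are unchanged by extension to a larger algebraically closed field.
\end{proof}

\subsection{}
In this subsection all vector spaces are finite dimensional over $\tF_q$.

\begin{lemma}\label{lem-fourier}
Let $\Gamma$ be a group acting linearly on a space $E$ and preserving an alternating form, which may be degenerate. Let $\cQ$ be the set of quadratic forms on $E$ with this polarization. Then $\Gamma$ has the same number of orbits on $\cQ$ as on $E$.
\end{lemma}
\begin{proof}
Fix a nontrivial character $\psi:\tF_q\to\mathbb C^*$. For $v\in E$ define a function on $\cQ$ by
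$$f_v(\alpha)=\psi(\alpha(v)).$$
Fix $\alpha_1\in\cQ$. The map $\ell\mapsto\alpha_1+\ell^2$ is a bijection $E^*\to\cQ$, and $f_v(\alpha_1+\ell^2)=\psi(\alpha_1(v))\,\psi(\ell(v)^2)$. Since $c\mapsto\psi(c^2)$ is a nontrivial additive character, the functions $\ell\mapsto\psi(\ell(v)^2)$, $v\in E$, are the distinct characters of $E^*$. So the $f_v$ form a basis of the functions on $\cQ$. As $g.f_v=f_{gv}$ for $g\in\Gamma$, the permutation representations on $\cQ$ and $E$ are isomorphic. Now take invariants.
\end{proof}

By a \emph{module} we mean a space $M$ with a nondegenerate alternating form $b$ and a nilpotent operator $t$ such that $b(tv,v)=0$ for all $v$. Polarizing gives $b(tv,w)=b(v,tw)$. It follows that $b(t^jv,v)=0$ for all $j\geq0$. Let $p_2(d;m)$ be the number of pairs of partitions $(\mu,\nu)$ with $|\mu|+|\nu|=d$ and $\mu_1\leq m$.

\begin{lemma}\label{lem-vectors}
Up to isomorphism, there are at most $p_2(d;m)$ pairs $(M,v)$ in which $M$ is a module of dimension $2d$ and $v\in\ker t^m$.
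\end{lemma}
\begin{proof}
Assume $M\neq0$, let $k$ be minimal with $t^k=0$, and put $R_k=\tF_q[t]/(t^k)$. The form
$$\langle v,w\rangle=\sum_{j=0}^{k-1}b(t^{k-1-j}v,w)\,t^j\in R_k$$
is $R_k$-bilinear and alternating, and $b$ is its coefficient of $t^{k-1}$. Its constant term is not identically zero, so there are $y,z$ with $\langle y,z\rangle=1$. Then $R_ky\oplus R_kz$ is free and splits off as an orthogonal summand. By induction, $M$ is an orthogonal sum of such planes $R_{\lambda_i}y_i\oplus R_{\lambda_i}z_i$, where $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ is a partition of $d$. The partition $\lambda$ determines $M$.

The group $SL_2(R_{\lambda_i})$ acts on the $i$th plane by automorphisms and is transitive on unimodular vectors. So the orbit of $v$ contains a vector
$$\sum_it^{\nu_i}y_i,\qquad0\leq\nu_i\leq\lambda_i.$$
Choose one with $\sum\nu_i$ minimal and put $\mu_i=\lambda_i-\nu_i$. We show that $\mu$ and $\nu$ are partitions.

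The form $b$ puts $\bigoplus R_{\lambda_i}y_i$ and $\bigoplus R_{\lambda_i}z_i$ in duality. Hence every $\tF_q[t]$-linear automorphism of the first space extends to an automorphism of $M$. Let $i<j$. If $\nu_i<\nu_j$, the substitution $y_i\mapsto y_i+y_j$ changes the coefficient of $y_j$ to a unit times $t^{\nu_i}$. If $\mu_i<\mu_j$, the substitution $y_j\mapsto y_j+t^{\lambda_i-\lambda_j}y_i$ changes the coefficient of $y_i$ to a unit times $t^{\lambda_i-\mu_j}$, and $\lambda_i-\mu_j<\nu_i$. After rescaling by the unit, either case contradicts minimality.

Thus $(M,v)$ is determined by a pair of partitions $(\mu,\nu)$ of total size $d$. The condition $t^mv=0$ says that $\mu_1\leq m$.
\end{proof}

\begin{proposition}\label{prop-count}
Fix $\epsilon\in\{0,1\}$. Up to isomorphism, there are at most $p_2(d;m)$ pairs $(M,\alpha)$ in which $M$ is a module of dimension $2d$ and $\alpha$ is a quadratic form on $\ker t^m$ with polarization $b(t^\epsilon-,-)$.
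\end{proposition}
\begin{proof}
For each $M$, apply Lemma \ref{lem-fourier} to the action of $\operatorname{Aut}(M)$ on $\ker t^m$. Sum over the isomorphism classes of $M$ and use Lemma \ref{lem-vectors}.
\end{proof}

From now on, when a pair is defined over $\tF_q$, we also write $V$ for the space of rational vectors.

\section{Symplectic groups}
Here $H=Sp(2n)$, and the count applies at once.

\begin{proposition}\label{prop-C}
We have $|\fA_{Sp(2n)}|\leq p_2(n)$.
\end{proposition}
\begin{proof}
Let $(\alpha,\omega)$ be a nilpotent pair over $\tF_q$. Define $t$ by $\beta=\omega(t-,-)$. By \eqref{eq-rank}, $t$ has no nonzero eigenvalue in $\tk$, so $(V,\omega,t)$ is a module. This module and the form $\alpha$ on $V=\ker t^{2n}$ determine the pair. Apply Proposition \ref{prop-count} with $\epsilon=1$, $d=n$ and $m=2n$, and then Lemma \ref{lem-lang}.
\end{proof}

\section{Odd orthogonal groups}
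Here $H=O(2n+1)$. We split off an odd dimensional subspace and apply the count to its complement.

\subsection{}
Let $(\alpha,\omega)$ be a nilpotent pair over $\tF_q$ and $\beta$ the polarization of $\alpha$. The radical of $\beta$ is a line, and it contains a unique vector $w_0$ with $\alpha(w_0)=1$. If $\omega(v,w_0)=0$, there is a unique vector $Nv$ such that
$$\beta(Nv,-)=\omega(v,-),\qquad\alpha(Nv)=0.$$
Indeed, the first condition determines $Nv$ up to a multiple of $w_0$, and the second fixes that multiple. These definitions are compatible with extension of scalars to $\tk$.

\begin{lemma}\label{lem-chain}
The vectors $w_i=N^iw_0$ are defined for all $i\geq0$. For some $m\leq n$, the vectors $w_0,\dots,w_m$ are linearly independent and $w_{m+1}=0$. Both $\beta$ and $\omega$ vanish on $L=\Span\{w_0,\dots,w_m\}$.
\end{lemma}
\begin{proof}
Work over $\tk$ in a basis as in \eqref{eq-triang}, so that $w_0=e_0$. Both forms vanish on $\Span\{e_0,\dots,e_n\}$. If $i\geq0$ and $v\in\Span\{e_i,\dots,e_n\}$, then $Nv=\sum_{j>i}\omega(v,e_{-j})e_j$. So $N$ is a nilpotent linear operator on $\Span\{e_0,\dots,e_n\}$.
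\end{proof}

Suppose $m\geq1$. The functionals $\beta(-,w_j)$, $1\leq j\leq m$, are independent. So we can choose $u_m\in V$ such that
\begin{equation}\label{eq-um}
\beta(u_m,w_j)=\delta_{m,j}\quad(1\leq j\leq m),\qquad\alpha(u_m)=0,
\end{equation}
where the last condition is arranged by adding a multiple of $w_0$.

\begin{lemma}\label{lem-split}
The vectors $u_i=N^{m-i}u_m$, $1\leq i\leq m$, are defined. The span $V_m$ of the $w_j$ and $u_i$ has dimension $2m+1$, and the isomorphism class of $(V_m,\alpha,\omega)$ depends only on $m$. There is a decomposition $V=V_m\oplus M$ which is orthogonal for both $\beta$ and $\omega$. On $M$ we have $\omega=\beta(t-,-)$, where $(M,\beta,t)$ is a module.
\end{lemma}
\begin{proof}
If $m=0$, there are no vectors $u_i$, and $w_0$ lies in the radical of both forms. We take any complement $M$ to $V_0=L$.

Let $m\geq1$. We prove by descending induction on $i$ that $u_i$ is defined and that, for all $j\geq0$,
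\begin{equation}\label{eq-uw}
\beta(u_i,w_j)=\delta_{i,j},\qquad\omega(u_i,w_j)=\delta_{i,j+1}.
\end{equation}
The first equation holds for $i=m$. It implies the second, because $\omega(u_i,w_j)=\beta(u_i,w_{j+1})$. If $i\geq2$, the second equation shows that $u_{i-1}=Nu_i$ is defined and satisfies the first.

For $i<j$ we have
$$\beta(u_i,u_j)=\omega(u_{i+1},u_j),\qquad\omega(u_i,u_j)=\beta(u_i,u_{j-1}).$$
Both forms are alternating, so they vanish on all $(u_i,u_j)$ by induction on $j-i$. Also $\alpha$ vanishes on all the $u_i$ and $w_j$ other than $w_0$. Together with \eqref{eq-uw} and Lemma \ref{lem-chain}, this determines $\alpha$ and $\omega$ on $V_m$.

The $2m+1$ functionals $\beta(w_i,-)$, $\beta(u_i,-)$ ($1\leq i\leq m$) and $\omega(u_1,-)$ are dual to the vectors $u_i$, $w_i$ and $w_0$ respectively. So these vectors are independent, and the common kernel $M$ of the functionals is a complement to $V_m$. By the definition of $N$, the functionals span all $\beta(v,-)$ and $\omega(v,-)$ with $v\in V_m$. Hence $M$ is the orthogonal of $V_m$ for the two forms.

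For any $m$, the form $\beta$ is nondegenerate on $M$, since its radical lies in $V_m$. Define $t$ on $M$ by $\omega=\beta(t-,-)$. For $c\in\tk^*$, the form $\omega+c\beta$ has a one dimensional radical by \eqref{eq-rank}. It is degenerate on $V_m\otimes\tk$, which has odd dimension. So it is nondegenerate on $M\otimes\tk$, and $t$ is nilpotent.
\end{proof}

\subsection{}
Changing $u_m$ changes the quadratic form on the complement. As a result only part of this form matters.

\begin{lemma}\label{lem-restrict}
The isomorphism class of $(\alpha,\omega)$ is determined by $m$ and the isomorphism class of $(M,\alpha|_{\ker t^m})$.
\end{lemma}
\begin{proof}
Two quadratic forms on $M$ with polarization $\beta$ differ by the square of a linear form. If they agree on $\ker t^m$, this linear form is $\beta(t^mx,-)$ for some $x\in M$, because $(\ker t^m)^\perp=t^mM$. So it suffices to show that adding $\beta(t^mx,-)^2$ to $\alpha|_M$ does not change the isomorphism class of the pair.

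For $y\in M$ put
$$\theta(y)=y+\sum_{i=0}^m\beta(t^{m-i}x,y)\,w_i.$$
Since $L$ is orthogonal to $L+M$ for both forms, the injective map $\theta$ preserves $\beta$ and $\omega$, and
$$\alpha(\theta(y))=\alpha(y)+\beta(t^mx,y)^2.$$
It remains to see that $\theta(M)$ is also a complement of the kind constructed in Lemma \ref{lem-split}. This is clear if $m=0$.

If $m\geq1$, the vector $u_m'=u_m+x+\sqrt{\alpha(x)}\,w_0$ satisfies \eqref{eq-um}. Put $u_i'=N^{m-i}u_m'$. We have $NL\subset L$, and $\omega(y,-)=\beta(ty,-)$ on all of $V$ for $y\in M$. Descending induction therefore gives
$$u_i'\equiv u_i+t^{m-i}x\pmod L.$$
The vector $\theta(y)$ is orthogonal to $L$ for both forms. By \eqref{eq-uw},
$$\beta(u_i',\theta(y))=2\beta(t^{m-i}x,y)=0,\qquad\omega(u_i',\theta(y))=2\beta(t^{m-i+1}x,y)=0.$$
Comparing dimensions, we see that $\theta(M)$ is the complement attached to $u_m'$.
\end{proof}

\begin{proposition}\label{prop-B}
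We have $|\fA_{O(2n+1)}|\leq p_2(n)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem-restrict} and Proposition \ref{prop-count} with $\epsilon=0$, there are at most $\sum_{m=0}^np_2(n-m;m)$ classes of nilpotent pairs over $\tF_q$. This sum equals $p_2(n)$, as one sees by adjoining $m$ to $\mu$ as its first part. Now use Lemma \ref{lem-lang}.
\end{proof}

\section{Even orthogonal groups}
Here $H=O(2n)$ and $H^0=SO(2n)$. Let $\sigma\in H\setminus H^0$ be the reflection which interchanges $e_1$ and $e_{-1}$. It normalizes the diagonal torus and the Borel subgroup of \ref{ssec-pairs}, and it acts on $\hat W$ and on $\fA_{H^0}$. For a set $S$ with an involution $\sigma$, put
$$\|S\|=2\,|S^\sigma|+\tfrac12\,|S\setminus S^\sigma|.$$
If $\Gamma$ has index 2 in a finite group $\tilde\Gamma$, Clifford theory gives $|\Irr\tilde\Gamma|=\|\Irr\Gamma\|$ for the involution induced by conjugation.

\begin{proposition}\label{prop-D}
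We have $\|\fA_{SO(2n)}\|=|\fA_{O(2n)}|\leq p_2(n)=\|\hat W\|$.
\end{proposition}
\begin{proof}
For a nilpotent pair $(\alpha,\omega)$ over $\tF_q$, define $t$ by $\omega=\beta(t-,-)$. By \eqref{eq-rank}, $(V,\beta,t)$ is a module. Proposition \ref{prop-count} with $\epsilon=0$, $d=n$ and $m=2n$, followed by Lemma \ref{lem-lang}, gives the inequality.

For the first equality, consider the $H$-orbit of a nilpotent $\xi$. If $Z_H(\xi)\subset H^0$, it consists of two $H^0$-orbits which are interchanged by $\sigma$, and the component groups in $H$ and $H^0$ agree. Otherwise it is one $H^0$-orbit, the component group in $H^0$ has index 2 in that in $H$, and Clifford theory applies. In both cases the orbit contributes equally to the two sides.

Finally, $W\rtimes\langle\sigma\rangle$ is the Weyl group of type $B_n$, which has $p_2(n)$ irreducible characters.
\end{proof}

\section{Springer correspondence}
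We now construct $\gamma$ and compare it with the bounds above. Let $G$ be simply connected of the same type as $H$. Choose a Borel subgroup $B=TU$ and the opposite unipotent group $U^-$, and let $\Lb,\Lt,\Ln,\Ln^-$ be the Lie algebras of $B,T,U,U^-$. Let $\Lb'$ and $\Lt'$ be the annihilators in $\Lg^*$ of $\Ln$ and $\Ln\oplus\Ln^-$, so that $\Lb'=\Lt'\oplus\Ln'$. We write $\cN=\cN_G$ and $d_0=2\dim U$, and $\dot w$ denotes a representative of $w\in W$.

\subsection{}
For a root $a$, let $u_a$ be the root subgroup, $x_a$ the root vector and $h_a=[x_a,x_{-a}]$, normalized as in a Chevalley basis. Each coroot is conjugate to a simple coroot, and the simple coroots form a basis of the cocharacter lattice. So $h_a\neq0$, and
$$\Lt_0'=\{\xi\in\Lt'\mid\xi(h_a)\neq0\text{ for all roots }a\}$$
is open and dense in $\Lt'$. Define
\begin{align*}
X&=\{(\xi,gB)\in\Lg^*\times G/B\mid g^{-1}.\xi\in\Lb'\},&\varphi(\xi,gB)&=\xi,\\
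\widetilde Y&=G/T\times\Lt_0',&\pi(gT,\xi)&=g.\xi.
\end{align*}
Both varieties are smooth and irreducible of dimension $\dim G$, and $\varphi$ is proper. The group $W$ acts freely on $\widetilde Y$ by $w(gT,\xi)=(g\dot w^{-1}T,\dot w.\xi)$.

\begin{lemma}\label{lem-cover}
The image $Y$ of $\pi$ is open in $\Lg^*$, and $j(gT,\xi)=(g.\xi,gB)$ defines an isomorphism $\widetilde Y\to\varphi^{-1}(Y)$. The map $\pi:\widetilde Y\to Y$ is a principal $W$-bundle.
\end{lemma}
\begin{proof}
Let $\xi\in\Lt_0'$. The image of the differential of $\pi$ at $(T,\xi)$ contains $\Lt'$ and all the $x_a.\xi$. The latter has weight $a$ and takes the value $\xi(h_a)\neq0$ on $x_{-a}$. Hence $\pi$ is \'etale and $Y$ is open.

Let $1\neq u=\prod_{a>0}u_a(c_a)$, and let $a$ have minimal height among the roots with $c_a\neq0$. The $\Lt$-component of $\Ad(u)x_{-a}$ is $c_ah_a$, so
\begin{equation}\label{eq-height}
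\xi(\Ad(u)x_{-a})\neq0.
\end{equation}
In particular $u^{-1}.\xi\notin\Lt'$. By $G$-equivariance, $j$ is injective.

Now suppose $(\xi,gB)\in X$. Write $gB=u\dot wB$, where $u$ involves only roots $a>0$ with $w^{-1}a<0$. For these roots $\Ad(u)x_{-a}$ lies in $\Ad(g)\Ln$, on which $\xi$ vanishes. By \eqref{eq-height}, $u=1$. So $\varphi^{-1}(\xi)$ is the image under $j$ of the $W$-orbit of $(T,\xi)$, and $j(\widetilde Y)=\varphi^{-1}(Y)$.

Since $\varphi j=\pi$ is \'etale, the differential of $j$ is injective, hence bijective. So $j$ is an injective \'etale map, that is, an open immersion. It follows that $\pi:\widetilde Y\to Y$ is proper and \'etale, and its fibers are the $W$-orbits.
\end{proof}

\subsection{}
We recall two standard facts.

(a) Let $f:P\to S$ be proper, with $P$ smooth and irreducible of dimension $d$, and suppose $\dim P\times_SP\leq d$. Then $f_!\Ql[d]$ is a semisimple perverse sheaf. By adjunction and base change, its endomorphism algebra is dual to $H_c^{2d}(P\times_SP,\Ql)$. The dimension of this space is the number of $d$-dimensional components of $P\times_SP$. Suppose in addition that $f$ is finite \'etale over a smooth dense open set $S_0\subset f(P)=S$, and that the part of $P\times_SP$ over $S\setminus S_0$ has dimension less than $d$. Then $f_!\Ql=IC(S,f_!\Ql|_{S_0})$. See \cite{BBD,BM} and \cite[Chapter III]{KiW}.

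(b) The cohomology $H^*(G/T,\Ql)=H^*(G/B,\Ql)$, with $W$ acting through right multiplication on $G/T$, is the coinvariant algebra of $W$ (see \cite{De}). In particular it is the regular representation.

Put $K=\varphi_!\Ql$.

\begin{proposition}\label{prop-spr}
$\mathrm{(i)}$ We have $K=IC(\Lg^*,\pi_!\Ql)$ and $\End(K)=\Ql[W]$.

$\mathrm{(ii)}$ The complex $K|_{\cN}[d_0]$ is a semisimple perverse sheaf, and restriction gives an isomorphism $\Ql[W]\to\End(K|_{\cN})$.
\end{proposition}
\begin{proof}
(i) Partition $X\times_{\Lg^*}X$ according to the $G$-orbits on $G/B\times G/B$. The piece indexed by $w$ is a vector bundle with fiber $\Lb'\cap\dot w.\Lb'$ over an orbit of dimension $\dim U+l(w)$. The fiber has dimension $\dim T+\dim U-l(w)$. So each piece is irreducible of dimension $\dim G$. Each piece has points over $Y$, since $\Lt_0'\subset\Lb'\cap\dot w.\Lb'$. By (a) and Lemma \ref{lem-cover}, $K=IC(\Lg^*,\pi_!\Ql)$. As $\widetilde Y$ is connected, $\End(K)=\End(\pi_!\Ql)=\Ql[W]$.

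(ii) The space $\Lb'\cap\dot w.\Ln'$ has no zero weight, so it lies in $\Ln'$. By the Bruhat decomposition, $\Lb'\cap\cN=\Ln'$. Hence $X'=\varphi^{-1}(\cN)$, with its reduced structure, is the vector bundle $G\times_B\Ln'$, which has dimension $d_0$. Replacing $\Lb'$ by $\Ln'$ in the proof of (i), we see that $X'\times_{\cN}X'$ is a disjoint union of $|W|$ irreducible pieces of dimension $d_0$. By (a) and base change, $K|_{\cN}[d_0]$ is semisimple perverse and $\dim\End(K|_{\cN})=|W|$.

It remains to show that $\Ql[W]$ acts faithfully on $K|_{\cN}$. Restricting $K$ to $\cN$ and to $Y$ gives $W$-equivariant maps
$$H^*(X',\Ql)\longleftarrow H^*(X,\Ql)\longrightarrow H^*(G/T\times\Lt_0',\Ql).$$
Both $X$ and $X'$ are vector bundles over $G/B$, so the left map is an isomorphism. The right map identifies $H^*(X,\Ql)=H^*(G/B,\Ql)$ with the submodule $H^*(G/T,\Ql)$ pulled back from the first factor. By (b), $H^*(\cN,K|_{\cN})=H^*(X',\Ql)$ is the regular representation.
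\end{proof}

\subsection{}
Let $f:G\to H^0$ be the simply connected cover. It is a central isogeny, and it is bijective because the characteristic is 2.

\begin{lemma}\label{lem-isog}
The transpose $f^*:\Lh^*\to\Lg^*$ of $df$ restricts to an equivariant bijection $\cN_{H^0}\to\cN$. It induces a bijection $\fA_{H^0}\to\fA_G$.
\end{lemma}
\begin{proof}
The map $df$ is an isomorphism on every root space. So $f^*$ maps the space $\Ln'$ of $H^0$ onto that of $G$, which gives surjectivity. Also $\ker f^*$ is a submodule of $\Lh^*$ whose only weight is zero, so $H^0$ acts trivially on it.

Suppose that $\xi$ and $\xi+\zeta$ are nilpotent, with $\zeta\in\ker f^*$. We may assume $\xi\in\Ln'$. Then $\phi(s).(\xi+\zeta)$ tends to $\zeta$ as $s\to0$, so $\zeta$ is nilpotent. Being fixed by $H^0$, it lies in $\Ln'$ and has weight zero. Hence $\zeta=0$.

Thus the orbits correspond. The map $f$ is bijective on their stabilizers, so it identifies the component groups.
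\end{proof}

By Propositions \ref{prop-C}, \ref{prop-B} and \ref{prop-D}, it follows that $\cN$ has finitely many $G$-orbits. Write
$$K=\bigoplus_{\rho\in\hat W}\rho\otimes K_\rho,\qquad K_\rho=\Hom_W(\rho,K).$$

\begin{theorem}\label{thm}
Let $G$ be simply connected of type $B$, $C$ or $D$ over $\tk$. For each $\rho\in\hat W$ there is a unique $\gamma(\rho)=(\rc,\cF)\in\fA_G$ such that
$$K_\rho|_{\cN}[d_0]\cong IC(\bar\rc,\cF)[\dim\rc].$$
The map $\gamma:\hat W\to\fA_G$ is a bijection.
\end{theorem}
\begin{proof}
By Proposition \ref{prop-spr} (ii), the perverse sheaves $K_\rho|_{\cN}[d_0]$ are semisimple, and $\Hom(K_\rho|_{\cN},K_{\rho'}|_{\cN})$ has dimension $\delta_{\rho,\rho'}$. So they are simple and pairwise nonisomorphic. They are $G$-equivariant and $\cN$ has finitely many orbits, so they have the stated form. Thus $\gamma$ is defined and injective.

In types $B$ and $C$ we have $|\hat W|=p_2(n)$. Lemma \ref{lem-isog} and Propositions \ref{prop-C} and \ref{prop-B} give $|\fA_G|\leq p_2(n)$, so $\gamma$ is surjective.

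In type $D$, choose $B$ and $T$ over the subgroups normalized by $\sigma$. Conjugation by $\sigma$ lifts to an automorphism of $G$ preserving $B$ and $T$. By transport of structure, $\gamma$ and the bijection of Lemma \ref{lem-isog} commute with $\sigma$. Hence $\gamma(\hat W)$ is $\sigma$-stable, and Proposition \ref{prop-D} gives
$$p_2(n)=\|\hat W\|=\|\gamma(\hat W)\|\leq\|\fA_G\|\leq p_2(n).$$
Every element of $\fA_G$ contributes a positive amount to $\|\fA_G\|$. Therefore $\gamma(\hat W)=\fA_G$.
\end{proof}

The map $\varphi$ and the action of $W$ used here are those of \cite[\S5]{X2}, so $\gamma$ is the map defined there.

\begin{corollary}\label{cor}
For every power $q$ of $2$, the split group $G(\tF_q)$ has exactly $|\hat W|$ nilpotent orbits in $\Lg(\tF_q)^*$. The same holds for the split groups $Sp(2n)$, $SO(2n+1)$ and $SO(2n)$.
\end{corollary}
\begin{proof}
The covering $\pi$ and the action of each $w\in W$ are defined over $\tF_2$, so each $K_\rho$ is Frobenius-stable. By Theorem \ref{thm}, so is every element of $\fA_G$. The Lang--Steinberg theorem, as stated in \ref{ssec-lang}, shows that the number of rational orbits is $|\fA_G|=|\hat W|$. The last assertion follows because $f$ and $f^*$ commute with Frobenius.
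\end{proof}

\end{document}
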